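\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dv}{div}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\KY}{\mathbf{KY}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
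\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\title[Conformal holonomy of a non-normal Fefferman-type construction]{Conformal holonomy and twistor spinors of the projective-to-conformal Fefferman-type construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conformal holonomy group of the split-signature Fefferman space of an arbitrary oriented projective structure of dimension $n$. It is the semidirect product of the projective holonomy group with a module of $2$-forms generated by the projective Weyl curvature. For $n\geq3$ it is generically the whole stabiliser of a pure spinor. We describe all twistor spinors by projective Killing--Yano forms. In the non-flat case their space has dimension at most $3\cdot2^{n-2}$; this bound is sharp, and for $n\geq 3$ we give a local normal form for the structures attaining it. For irreducible projective holonomy we list the resulting conformal holonomy algebras and numbers of twistor spinors.
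\end{abstract}

\maketitle

\section{Introduction}

Fefferman's construction \cite{fefferman} turns a CR-structure into a conformal structure on a circle bundle. It takes the normal Cartan connection to the normal Cartan connection, so the conformal holonomy can be read off from the CR-structure, cf.\ \cite{cap-gover-cr}. For a non-normal Fefferman-type construction this argument is unavailable, since the normalisation changes the connection and, with it, the holonomy.

Hammerl and Sagerschnig \cite{hs} studied such a construction. It associates to an oriented projective manifold $(M,[D])$ of dimension $n$ a conformal spin structure $\bc$ of signature $(n,n)$ on $\tilde M=T^*M[2]\setminus\{0\}$, and is a Cartan-geometric version of constructions of Patterson--Walker \cite{patterson-walker} and Dunajski--Tod \cite{dunajski-tod}. For $n\geq3$ it is normal only in the flat case. Their main theorem says that one pure spin tractor survives the normalisation. Thus $\bc$ has a pure twistor spinor $\chi_f$, and
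\begin{align}\label{inclusion}
\Hol(\bc)\subset\SL(n+1)\ltimes\La^2(\rr^{n+1})^*.
\end{align}

In this paper we replace the inclusion by an equality. We show in Theorem \ref{thm-hol} that
\begin{align*}
\Hol(\bc)=\Hol([D])\ltimes\fa ,
\end{align*}
where $\fa\subset\La^2(\rr^{n+1})^*$ is spanned by the tractor parallel translates of the $2$-forms $W_{ab}{}^c{}_d\la_cu^d$, and $W$ is the projective Weyl curvature. The formula holds for the full holonomy groups, without any assumption of analyticity, genericity or simple connectivity. In particular, for $n\geq3$ equality holds in \eqref{inclusion} precisely when $\Hol([D])=\SL(n+1)$. This is the generic situation, Corollary \ref{cor-generic}.

Next we find all twistor spinors. For a non-flat structure of dimension $n\geq3$ they correspond to the sums of projective Killing--Yano forms of degrees $1,\dots,n$ whose wedge products with the above $2$-forms vanish, Theorem \ref{thm-KY}. The spinor $\chi_f$ is the contribution of degree $n$. There are at most $3\cdot2^{n-2}$ independent twistor spinors, Theorem \ref{thm-gap}, and the extremal structures are described in Theorem \ref{thm-extremal}. Finally one may ask whether $\Hol([D])$ alone determines $\Hol(\bc)$. It does not. For irreducible projective holonomy algebras we give the complete answer in Theorem \ref{thm-irred}: the module $\fa$ is determined, except for $\fsl(m,\cc)$ and $\fsp(m,\cc)$ with $m\geq3$, where exactly three modules occur.

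The closest earlier work after \cite{hs} is due to Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik. They made the normalisation explicit and characterised the induced structures \cite{hsstz-fefferman}, described their Einstein scales and conformal Killing fields \cite{hsstz-walker}, and found an ambient metric \cite{hsstz-ambient}. That ambient metric is our starting point. Recently Taghavi-Chabert \cite{taghavi} developed a spinor calculus on these spaces. In Section 4.1 of that paper the projective Euler equation is related to the twistor equation, which concerns the degree $n-1$ in Theorem \ref{thm-KY}. Ambient holonomy over projective surfaces is treated by Hammerl in \cite[Proposition B.1]{hammerl}. In the last section we use Armstrong's classification of Ricci-flat holonomy algebras \cite{armstrong-ricci,armstrong-cones}.

\subsubsection*{Outlook}
Theorems \ref{thm-hol} and \ref{thm-KY} also cover reducible projective holonomy, but in that case we do not list the groups that occur. Such a list would contain a classification of all projective holonomy groups.

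\section{Background on projective structures and their Fefferman spaces}

Throughout, $M$ is a smooth, connected and oriented manifold of dimension $n\geq2$, with a projective class $[D]$ of torsion-free connections.

\subsection{Projective structures}\label{sec-cone}
We work on the Thomas cone, see \cite[Section 3]{armstrong-cones} and \cite{cap-slovak,fox}. This is the principal $\rr_+$-bundle $C\to M$ on which projective $w$-densities are the functions of homogeneity $w$. A connection $D\in[D]$ together with a $D$-parallel volume form gives a trivialisation $C=\rr_+\times M$, with fibre coordinate $t$ and Euler field $X=t\pa_t$. The formulas
\begin{align}\label{cone}
\na_uv=D_uv-\tfrac1{n-1}\Ric^D(u,v)X,\qquad \na X=\mathrm{id},
\end{align}
for vector fields $u,v$ on $M$, define a torsion-free connection on $C$ which is independent of the choices. It is $\rr_+$-invariant and Ricci-flat, and it preserves a volume form $\nu$. Conversely, every connection on a principal $\rr_+$-bundle with these properties and $\na X=\mathrm{id}$ arises in this way.

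The pair $(TC,\na)$ is the pull-back of the standard tractor bundle with its normal connection. We fix $c_0\in C$ and put
\begin{align*}
V=T_{c_0}C,\qquad H=\Hol([D])=\Hol_{c_0}(\na)\subset\SL(V).
\end{align*}
The Lie algebra of $H$ is denoted by $\fh$.

For a section $\gamma$ of $TC\otimes\mathcal E$, where $\mathcal E$ is a vector bundle with connection, let $\dv\gamma\in\Ga(\mathcal E)$ be the trace of $\na\gamma$. The curvature $R$ of $\na$ satisfies
\begin{align}\label{curv}
R(\cdot,\cdot)X=0,\qquad R(X,\cdot)=0,\qquad\na_XR=-2R,\qquad\dv R=0.
\end{align}
The first three identities follow from $\na X=\mathrm{id}$ and invariance. The last one is the contracted second Bianchi identity. The tensor induced by $R$ on $TC/\rr X$ is the projective Weyl curvature $W$. It vanishes for $n=2$, while for $n\geq3$ it vanishes identically if and only if $[D]$ is flat.

\subsection{The conformal standard tractor bundle}
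Let $\pi:T^*C\to C$ be the projection. The connection $\na$ splits $T(T^*C)=\pi^*TC\oplus\pi^*T^*C$, and the Patterson--Walker metric of $\na$ is
\begin{align*}
h\big((v,\la),(v',\la')\big)=\la(v')+\la'(v).
\end{align*}
The submanifold
\begin{align*}
\mathcal Q=\{p\in T^*C:\ p(X)=0,\ p\neq0\}
\end{align*}
is a principal $\rr_+$-bundle over $\tilde M$, with fundamental field $(X,p)$. We use three known facts.
\begin{enumerate}
\item The Fefferman-type conformal structure $\bc$ is the conformal class of the Patterson--Walker metrics of the volume-preserving connections in $[D]$, see \cite{hsstz-fefferman}.
\item The metric $h$ is a Ricci-flat Fefferman--Graham ambient metric for this class, with $\mathcal Q$ as the bundle of metrics over $\tilde M$, see \cite[Theorems 1 and 2]{hsstz-ambient}.
\item Along the bundle of metrics, the Levi-Civita connection of a Ricci-flat ambient metric is the pull-back of the normal standard tractor connection, see \cite{cap-gover-ambient}.
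\end{enumerate}
Hence $\Hol(\bc)$ is the holonomy group of the Levi-Civita connection $\tilde\na$ of $h$ for loops in $\mathcal Q$. We base these loops at a point $p_0$ over $c_0$, so that $\Hol(\bc)$ acts on $V\oplus V^*$.

\subsection{The spin tractor bundle}\label{sec-spin}
We realise the spin representation as $\La^\bullet V^*$, with $(v,\la)\in V\oplus V^*$ acting by $\iota_v+\la\wedge$. The stabiliser in $\Spin(n+1,n+1)$ of the pure spinor $\nu$ is $\SL(V)\ltimes\La^2V^*$, and it acts faithfully on $V\oplus V^*$. The factor $\SL(V)$ acts naturally on both spaces. The element $e^\al$ corresponding to $\al\in\La^2V^*$ acts by
\begin{align*}
e^\al(v,\la)=(v,\la+\iota_v\al),\qquad e^\al\cdot\ph=\exp(-\al)\wedge\ph .
\end{align*}
For the canonical spin structure of \cite{hs}, the spin tractor bundle pulls back to $\pi^*\La^\bullet T^*C$, and $\nu$ is the parallel spin tractor that projects to $\chi_f$. Thus the spin holonomy is the lift of $\Hol(\bc)$ which fixes $\nu$. The space $\Tw(\bc)$ of real twistor spinors, of both chiralities, is isomorphic to the space of parallel spin tractors, and hence to the fixed space of this group. Its dimension is at most $2^{n+1}$.

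\section{From projective to conformal holonomy}

\subsection{The Weyl module}
For $u\in T_cC$ and $\la\in T_c^*C$ we call
\begin{align*}
R^\la_u=\la\big(R(\cdot,\cdot)u\big)\in\La^2T_c^*C
\end{align*}
a \emph{curvature form}, and a \emph{Weyl form} if $\la(X)=0$. The Weyl forms are the pull-backs of the $2$-forms $W_{ab}{}^c{}_d\la_cu^d$ on $M$, to which we give the same name. The \emph{Weyl module} $\fa\subset\La^2V^*$ is the span of all parallel translates of Weyl forms, along all piecewise smooth paths to $c_0$. It is $H$-invariant, so it is the fibre of a parallel subbundle $\mathcal A\subset\La^2T^*C$. It vanishes if and only if $W$ does.

\begin{lem}\label{lem-div}
Let $\gamma\in\Ga(TC\otimes\mathcal E)$ satisfy $\dv\gamma=0$ and $\na_X\gamma=-m\gamma$, where $m\neq n$. If $\la(\gamma)=0$ for all $\la$ with $\la(X)=0$, then $\gamma=0$.
\end{lem}
\begin{proof}
We have $\gamma=X\otimes\mu$ with $\na_X\mu=-(m+1)\mu$. Hence $0=\dv\gamma=(n+1)\mu+\na_X\mu=(n-m)\mu$.
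\end{proof}

\begin{prop}\label{prop-forms}
If $n\geq3$, then $\mathcal A$ contains all curvature forms.
\end{prop}
\begin{proof}
Put $\mathcal E=T^*C\otimes(\La^2T^*C/\mathcal A)$ and let $\gamma$ be the image of $R$ in $TC\otimes\mathcal E$. By \eqref{curv}, Lemma \ref{lem-div} applies with $m=2$.
\end{proof}

\subsection{Parallel transport}
Let $\xi$ be tangent to $T^*C$ at $p$, and put $u=\pi_*\xi$. Writing $\na$ also for the pulled-back connections, one has, cf.\ \cite[Section 2]{hsstz-walker},
\begin{align}\label{LC}
\tilde\na_\xi(v,\la)=\big(\na_\xi v,\ \na_\xi\la-\iota_vR^p_u\big).
\end{align}
Indeed, the right-hand side preserves $h$. Its torsion vanishes if one argument is vertical. The bracket of the horizontal lifts of $u$ and $v$ has vertical part $p\circ R(u,v)$. So the torsion on these lifts is the vertical vector
\begin{align*}
w\mapsto-p\big(R(v,w)u+R(w,u)v+R(u,v)w\big)=0 .
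\end{align*}

\begin{prop}\label{prop-transport}
Let $p:[0,1]\to\mathcal Q$ be a piecewise smooth path starting at $p_0$, let $c=\pi\circ p$, and let $\tau_s:V\to T_{c(s)}C$ be parallel transport along $c$. Then $\tilde\na$-parallel transport along $p$ is
\begin{align*}
\tau_1\circ e^{\beta(p)},\qquad\beta(p)=\int_0^1\tau_s^*R^{p(s)}_{c'(s)}\,ds\in\fa .
\end{align*}
\end{prop}
\begin{proof}
By \eqref{LC}, the field $\tau_s(v(s),\la(s))$ is parallel if and only if $v'=0$ and $\la'=\iota_v\tau_s^*R^{p(s)}_{c'(s)}$. The integrand lies in $\fa$ because $p(s)(X)=0$.
\end{proof}

\subsection{The holonomy group}
The integral $\beta(p)$ is linear in the lift $p$ of a fixed path $c$. Varying only the lift therefore produces unipotent holonomy.

\begin{thm}\label{thm-hol}
For every oriented projective structure on a connected manifold of dimension $n\geq2$,
\begin{align*}
\Hol(\bc)=\Hol([D])\ltimes\fa\subset\SL(V)\ltimes\La^2V^* .
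\end{align*}
\end{thm}
\begin{proof}
Proposition \ref{prop-transport} gives $\Hol(\bc)\subset H\ltimes\fa$. The bundle $\mathcal Q\to C$ has the connected fibre $\rr^n\setminus\{0\}$, so every loop at $c_0$ lifts to a loop at $p_0$. Hence $\Hol(\bc)$ projects onto $H$. It remains to show that the additive group
\begin{align*}
B=\{\beta\in\fa:\ e^\beta\in\Hol(\bc)\}
\end{align*}
is all of $\fa$. Let $B_0\subset B$ be the sum of all lines through the origin contained in $B$. It is a linear subspace, and therefore closed.

Take a path from $c_0$ to some point, and a Weyl form $R^\la_u$ at that point. Parametrise the path by $[0,\frac12]$ and continue it to a path $c$ on $[0,1]$ which is smooth on $[\frac12,1]$, with right derivative $u$ at $\frac12$. Extend $\la$ smoothly along $c|_{[1/2,1]}$, keeping $\la(s)(X)=0$. Choose a lift $p$ of $c$ to $\mathcal Q$ starting at $p_0$, and a smooth function $\rho\geq0$ of integral one supported in $(\frac12,\frac12+\delta)$.

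For all small $r$, the path $p+r\rho\la$ is another lift of $c$ to $\mathcal Q$, with the same end points. Run through it and return along $p$. By Proposition \ref{prop-transport} this loop has holonomy $e^{r\beta_\delta}$, where
\begin{align*}
\beta_\delta=\int\rho(s)\,\tau_s^*R^{\la(s)}_{c'(s)}\,ds .
\end{align*}
Since $B$ is a group, it contains $\rr\beta_\delta$, so $\beta_\delta\in B_0$. Letting $\delta\to0$ gives $\tau_{1/2}^*R^\la_u\in B_0$. These elements span $\fa$.
\end{proof}

\begin{cor}\label{cor-hol}
Let $n\geq3$.
\begin{enumerate}
\item Equality holds in \eqref{inclusion} if and only if $\Hol([D])=\SL(n+1)$.
\item If $\na$ preserves a non-degenerate metric, then this metric identifies $\fa$ with $\fh$, and $\Hol(\bc)\cong H\ltimes\fh$. This applies whenever $[D]$ contains the Levi-Civita connection of an Einstein metric of non-zero scalar curvature.
\end{enumerate}
\end{cor}
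\begin{proof}
(1) If $H=\SL(V)$, then $\fa$ is a non-zero submodule of the irreducible module $\La^2V^*$. The converse is immediate from the theorem.

(2) For a parallel metric $g$ we have $g(R(\cdot,\cdot)u,v)=g(R(u,v)\cdot,\cdot)$. Now use Proposition \ref{prop-forms} and the Ambrose--Singer theorem. In the Einstein case, \eqref{cone} is the Levi-Civita connection of $dt^2+\frac{t^2}{n-1}\Ric^D$.
\end{proof}

We call a differential form on $C$ \emph{admissible} if it is parallel and its wedge product with every Weyl form vanishes. The components of each degree of an admissible form are admissible. Theorem \ref{thm-hol} and Section \ref{sec-spin} give:

\begin{cor}\label{cor-tw}
The space $\Tw(\bc)$ is isomorphic to the space of admissible forms, that is, to
\begin{align*}
T=\{\ph\in(\La^\bullet V^*)^H:\ \fa\wedge\ph=0\}.
\end{align*}
\end{cor}

\subsection{The exceptional dimension two}\label{sec-two}
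For $n=2$ we have $\fa=0$, in accordance with the normality of the construction in this dimension \cite{hs}. Thus $\Tw(\bc)\cong\rr^2\oplus V^H\oplus(V^*)^H$.

Suppose that $[D]$ is not flat. On some open set $R=\al\otimes Y\otimes X$, with a $2$-form $\al$ and a $1$-form $Y$ without zeros. A parallel $1$-form $\la$ satisfies $\la(X)=0$ there, so $\la=d(\la(X))=0$. Two independent parallel vector fields would span the plane field $\ker Y$. It would then be parallel and contain $X$, contradicting $\na X=\mathrm{id}$. Hence $\dim\Tw(\bc)\leq3$. Equality holds for the non-flat connection whose only non-zero Christoffel symbol is $\Ga^2_{11}=(x^2)^2$, since $t^{-1}\pa_2$ is parallel by \eqref{cone}.

\section{Twistor spinors in higher dimensions}

In this section $n\geq3$ and $[D]$ is not flat.

\subsection{Projective Killing--Yano forms}
For $1\leq q\leq n$ let $\KY^q$ be the space of sections $\si$ of $\La^qT^*M[q+1]$ which satisfy the projectively invariant conditions
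\begin{align}\label{KY}
D_a\si_{b_1\cdots b_q}=D_{[a}\si_{b_1\cdots b_q]},\qquad\al\wedge\si=0\ \text{ for all Weyl forms }\al .
\end{align}
The space $\KY^n$ is spanned by the weighted volume form. For $q=n-1$ the second condition is empty, and the first one is equivalent to the Euler equation $D_a\xi^b=\frac1n\delta_a^bD_c\xi^c$ for the dual vector field.

A Killing--Yano form need not come from a parallel form on the cone, cf.\ \cite{semmelmann} for the Riemannian case. We show that the algebraic condition in \eqref{KY} forces it to, and that it implies all remaining integrability conditions.

\begin{thm}\label{thm-KY}
For a non-flat projective structure of dimension $n\geq3$, the map $\ph\mapsto\iota_X\ph$ on admissible forms induces an isomorphism
\begin{align*}
\Tw(\bc)\cong\KY^1\oplus\dots\oplus\KY^n .
\end{align*}
The summand $\KY^n$ corresponds to $\rr\chi_f$.
\end{thm}
\begin{proof}
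Admissible functions vanish since $W\not\equiv0$. If $\ph$ is an admissible $1$-form, then $\ph(X)\al=\iota_X(\al\wedge\ph)=0$ for every Weyl form $\al$. So $\ph(X)$ vanishes on an open set, and $\ph=d(\ph(X))$ is zero.

Now let $q\geq1$. Sections of $\La^qT^*M[q+1]$ are the $q$-forms $\si$ on $C$ with $\iota_X\si=0$ and $\na_X\si=\si$. For these $\iota_X\na_u\si=-\iota_u\si$. Together with \eqref{cone}, this shows that the first condition in \eqref{KY} holds if and only if $\na\si$ is totally skew on $C$.

If $\ph$ is an admissible $(q+1)$-form, then $\si=\iota_X\ph$ satisfies $\na\si=\ph$ and $\al\wedge\si=\iota_X(\al\wedge\ph)=0$. So we obtain an injective map into $\KY^q$.

Conversely, let $\si\in\KY^q$ and put $\ph=\na\si=\frac1{q+1}d\si$. Choose a local frame $e_0=X,e_1,\dots,e_n$ with dual frame $\ep^a$, and write $R^a_u=R^{\ep^a}_u$. The first Bianchi identity says $\sum_a\ep^a\wedge(\ep^b\circ R(u,e_a))=-R^b_u$, and Ricci-flatness says $\sum_a\iota_{e_a}R^a_u=0$. Hence, for every form $\psi$,
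\begin{align}\label{identity}
\sum_a\ep^a\wedge R(u,e_a)\cdot\psi=\sum_aR^a_u\wedge\iota_{e_a}\psi=\sum_a\iota_{e_a}(R^a_u\wedge\psi).
\end{align}
The Ricci identity reads $\iota_v\na_u\ph-\iota_u\na_v\ph=R(u,v)\cdot\si$. Put $v=e_a$, multiply by $\ep^a$ and sum. Using $d\ph=0$ and \eqref{identity} we get
\begin{align*}
q\,\na_u\ph=\sum_a\iota_{e_a}(R^a_u\wedge\si).
\end{align*}
The term with $a=0$ vanishes since $X$ inserts trivially into both factors. The other terms vanish by \eqref{KY}. Thus $\ph$ is parallel.

Finally, consider the section $\gamma=R\wedge\si$ of $TC\otimes T^*C\otimes\La^{q+2}T^*C$. By \eqref{curv} we have $\na_X\gamma=-\gamma$ and $(\dv\gamma)(u)=\sum_aR^a_u\wedge\iota_{e_a}\ph$. The latter is zero by \eqref{identity}, because $\ph$ is parallel. By \eqref{KY}, Lemma \ref{lem-div} applies and gives $R\wedge\si=0$. The covariant exterior derivative of this equation is $R\wedge d\si=0$. So $\ph$ is admissible.
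\end{proof}

\subsection{The maximal number of twistor spinors}
A non-flat conformal structure of signature $(n,n)$ has at most $3\cdot2^{n-1}$ independent twistor spinors by a general estimate in \cite{lischewski}. For Fefferman spaces the exact bound is half of this. The extremal examples include Egorov's projective structure \cite{egorov}. The reduction to a highest weight vector used below is familiar from the gap problem for symmetries \cite{kruglikov-the}.

For a basis $\ep^0,\dots,\ep^n$ of $V^*$ we put
\begin{equation}\label{model}
\begin{aligned}
K_0&=\ep^1\wedge\ep^2\wedge\La^\bullet\langle\ep^4,\dots,\ep^n\rangle,\\
K_1&=\ep^1\wedge\La^\bullet\langle\ep^2,\dots,\ep^n\rangle\ \oplus\ \ep^2\wedge\La^\bullet\langle\ep^4,\dots,\ep^n\rangle,\\
T_0&=K_0\ \oplus\ \ep^0\wedge K_1 .
\end{aligned}
\end{equation}
These spaces have dimensions $2^{n-3}$, $5\cdot2^{n-3}$ and $3\cdot2^{n-2}$.

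\begin{thm}\label{thm-gap}
For a non-flat projective structure of dimension $n\geq3$,
\begin{align*}
\dim\Tw(\bc)\leq3\cdot2^{n-2}.
\end{align*}
Equality holds for every connection on a domain in $\rr^n$ whose only non-zero Christoffel symbol is
\begin{align}\label{extremal}
\Ga^3_{11}=f(x^1,x^2),\qquad\pa_2f\not\equiv0 .
\end{align}
\end{thm}
By Section \ref{sec-two}, the same bound holds and is sharp for $n=2$.
\begin{proof}
Choose $c_0$ so that $W\neq0$ there. Let $U=V/\rr X$, and regard $U^*$ as the annihilator of $X$. We estimate the image and the kernel of $\iota_X:T\to\La^\bullet U^*$. For an admissible form $\ph$, the form $\si=\iota_X\ph$ satisfies
\begin{align}\label{constraints}
\al\wedge\si=0,\qquad R(u,v)\cdot\si=0
\end{align}
everywhere on $C$, for all Weyl forms $\al$ and all $u,v$.

Thus the image lies in the space $K(W)\subset\La^\bullet U^*$ of forms annihilated by all Weyl forms at $c_0$ and all $W(u,v)$. After complexification, $\dim K(W)$ is an upper semicontinuous, $\GL(n,\cc)$-invariant function on the projectivised space of algebraic Weyl tensors. The module of Weyl tensors is irreducible, so every orbit closure contains the line through the highest weight vector
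\begin{align*}
W_0=(\ep^1\wedge\ep^2)\otimes\ep^1\otimes e_3 .
\end{align*}
The space $K(W_0)$ is given by $\ep^1\wedge\ep^2\wedge\si=0$ and $\ep^1\wedge\iota_{e_3}\si=0$, so it equals $K_1$. Hence the image has dimension at most $5\cdot2^{n-3}$.

Suppose now that $\si$ vanishes at $c_0$. Differentiating \eqref{constraints} there in a direction $w$ gives $\al\wedge\iota_w\ph=0$ and $R(u,v)\cdot\iota_w\ph=0$. Since $\al\wedge\ph=0$ and $R(u,v)\cdot\ph=0$, the form $\ph\in\La^\bullet U^*$ satisfies
\begin{align}\label{kernel}
\iota_w\al\wedge\ph=0,\qquad\iota_{W(u,v)w}\ph=0 .
\end{align}
Let $S\subset U^*$ be the span of all $\iota_w\al$, and $I\subset U$ the span of all $W(u,v)w$. Then $\dim S\geq2$ and $\dim I\geq1$. If $S$ does not annihilate $I$, then \eqref{kernel} forces $\ph=0$. Otherwise its solutions form the space $\La^{\dim S}S\wedge\La^\bullet I^\perp$, of dimension $2^{n-\dim S-\dim I}\leq2^{n-3}$. Adding the two estimates proves the bound.

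The connection \eqref{extremal} has curvature $\pa_2f\,(dx^2\wedge dx^1)\otimes dx^1\otimes\pa_3$, so it is Ricci-flat and not projectively flat. Use the coordinates $z^0=t$, $z^i=tx^i$ on $C$, and put $\ep^a=dz^a$ and $e_a=\pa/\pa z^a$. By \eqref{cone}, the connection form of $\na$ has values in $\langle\ep^0,\ep^1\rangle\otimes e_3$. The curvature forms are multiples of $dx^1\wedge dx^2\in\La^2\langle\ep^0,\ep^1,\ep^2\rangle$. Both spaces annihilate $T_0$, so all forms in $T_0$, taken with constant coefficients, are admissible.
\end{proof}

\begin{thm}\label{thm-extremal}
Let $n\geq3$ and $\dim\Tw(\bc)=3\cdot2^{n-2}$. Then near every point where $W\neq0$ there are coordinates in which $[D]$ contains a connection of the form \eqref{extremal}.
\end{thm}
\begin{proof}
By Theorem \ref{thm-gap} the hypothesis persists when we shrink $M$ around the given point. So let $M$ be contractible and $W$ nowhere zero, and let $c_0$ lie over that point. We will twice use the following fact.

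($*$) Let $\dim L=2$. If a subspace of $L\otimes V'$ of dimension at most two contains non-zero elements $\la_i\otimes v_i$ with three pairwise independent $\la_i$, then it equals $L\otimes v_1$.

Indeed, the third element is a combination of the first two with non-zero coefficients, and this is decomposable only if $v_1$ and $v_2$ are proportional.

\emph{Step 1: $\dim\fa\leq3$ and $\dim\fh\leq2$.} Both estimates in the preceding proof are equalities. So $\dim S=2$, $\dim I=1$, and $S$ annihilates $I$. By the first Bianchi identity, $W=W_0$ in a suitable basis $e_0=X,e_1,\dots,e_n$. Then $\iota_X$ maps $T$ onto $K_1$ with kernel $K_0$.

Let $g_r\in\GL(V)$ multiply $\ep^0$ by $r$ and fix the other $\ep^i$. Then $g_rT\to T_0$ as $r\to\infty$. Along a subsequence, $g_r\fa$ and $g_r\fh g_r^{-1}$ converge to subspaces of the same dimensions which annihilate $T_0$. With $S'=\langle\ep^0,\ep^1,\ep^2\rangle$, the space $T_0$ contains
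\begin{align*}
\La^2S',\qquad\La^2S'\wedge\ep^j\ \ (j\geq4),\qquad\iota_{e_j}\nu\ \ (j\geq2).
\end{align*}
A $2$-form whose wedge product with $\La^2S'$ vanishes lies in $\La^2S'$. A trace-free endomorphism annihilating the displayed forms annihilates $S'$, the $\ep^j$ with $j\geq4$, and the $e_j$ with $j\geq2$. So it lies in $\langle\ep^0,\ep^1\rangle\otimes e_3$. This proves both inequalities.

\emph{Step 2: the holonomy.} The part of degree $n$ of $T$ consists of the $\iota_v\nu$ with $v\in V^H$. By \eqref{model} it has dimension $n-1$, and $\iota_X$ is injective on it. Thus $\dim V^H=n-1$ and $X\notin V^H$. Let $L\subset V^*$ be the annihilator of $V^H$. Near $c_0$, let the $1$-form $\la$ span the annihilator of $X$ and of the parallel vector fields.

Take a curve through $c_0$ whose tangent $w$ has $\la(w)\neq0$, and let $\la_s\in L$ be the parallel translates to $c_0$ of the values of $\la$ along it. Since $(\na_w\la)(X)=-\la(w)\neq0$, the $\la_s$ are pairwise independent for small $s$. Each $R(u,v)$ annihilates $\ker\la$, and $R$ is nowhere zero. So ($*$) gives $\fh=L\otimes e$ for some $e\in V$, and $e\in V^H$ because $\fh$ is trace-free.

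Consequently $e$ extends to a parallel vector field. Every covector annihilating $e$ extends to a parallel $1$-form $dz$, where $z=dz(X)$. Choose a basis $dz^0,dz^1$ of $L$ with $z^0>0$ near $c_0$, and take $\la=z^0dz^1-z^1dz^0$.

\emph{Step 3: the Weyl module.} We have $R=\al\otimes\la\otimes e$ with a nowhere vanishing section $\al$ of $\mathcal A$. The first Bianchi identity, \eqref{curv} and Ricci-flatness give $\al=\la\wedge\mu$ with $\mu(X)=\mu(e)=0$. At each point $\mu\notin\langle dz^0,dz^1\rangle$, so there is a parallel field $v$ with $\mu(v)\neq0$ at that point. As $\na_v\la=0$, the element $\na_v\al=\la\wedge\na_v\mu$ of $\mathcal A$ is divisible by $\la$. It is independent of $\al$, because $\iota_X\na_v\al=-\iota_v\al\neq0$.

So $\fa$ meets each $\la_s\wedge V^*$ in dimension at least two. Since $\dim\fa\leq3$, we get $\La^2L\subset\fa\subset L\wedge V^*$. Applying ($*$) to $\fa/\La^2L\subset L\otimes(V^*/L)$ yields $\fa=\La^2\langle dz^0,dz^1,dz^2\rangle$, where $dz^2$ is the parallel extension of $\mu(c_0)$. Put $x^i=z^i/z^0$. As $\iota_X\al=0$, the form $\al$ is a multiple of $dx^1\wedge dx^2$.

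\emph{Step 4: the normal form.} Complete $dz^0,dz^1,dz^2$ by $dz^4,\dots,dz^n$ to a basis of the annihilator of $e$. The hypersurface $z^0=1$ is a totally geodesic local section of $C$, and it inherits a connection $D\in[D]$. The forms $dx^i$, $i\neq3$, and the field $e$ are $D$-parallel. Choose $x^3$ with $e=\pa_3$. The only Christoffel symbols of $D$ are then $\Ga_{ij}=\Ga^3_{ij}$, with $\Ga_{3j}=0$, and the curvature is
\begin{align*}
R(\pa_k,\pa_i)\pa_j=(\pa_k\Ga_{ij}-\pa_i\Ga_{kj})\pa_3 .
\end{align*}
By Step 3 it equals $F\,(dx^2\wedge dx^1)\otimes dx^1\otimes\pa_3$, and the second Bianchi identity gives $F=F(x^1,x^2)$. Choose $f(x^1,x^2)$ with $\pa_2f=F$, and put $B_{ij}=\Ga_{ij}-f\delta^1_i\delta^1_j$. Then $\pa_kB_{ij}$ is totally symmetric and $B_{3j}=0$. Hence locally $B_{ij}=\pa_i\pa_jb$ with $b$ independent of $x^3$. Replacing $x^3$ by $x^3+b$ gives \eqref{extremal}.
\end{proof}

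\section{Irreducible projective holonomy}

If $\fh$ preserves a complex structure $J$, we denote by $\La^{1,1}$ and $\La^{2,0}$ the spaces of real $2$-forms with $\al(J\cdot,J\cdot)=\al$ and $\al(J\cdot,J\cdot)=-\al$, respectively. For a hypercomplex structure, $\La^{1,1}_{\mathbb H}$ consists of the forms of type $(1,1)$ for all its complex structures. A subscript $0$ denotes the forms annihilated by all $\fh$-invariant bivectors.

\subsection{Examples with prescribed curvature type}
Below $\fsp(m,\kk)$ acts on $\kk^m$, with $m$ even.

\begin{prop}\label{prop-exist}
Let $\fh$ be $\fsl(m,\kk)$ or $\fsp(m,\kk)$, where $\kk=\rr$ or $\cc$. There are Thomas cones over simply connected manifolds with holonomy algebra $\fh$, of each of the following kinds:
\begin{enumerate}
\item for $m\geq3$, real-analytic if $\kk=\rr$, and holomorphic if $\kk=\cc$;
\item for $\kk=\cc$ and $m\geq2$, with all curvature forms in $\La^{1,1}$;
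\item for $\kk=\cc$ and $m\geq3$, with curvature having non-zero components in both $\La^{1,1}$ and $\La^{2,0}$.
\end{enumerate}
\end{prop}
Existence of projective structures with these holonomy algebras, for $m\geq3$, is due to Armstrong \cite{armstrong-cones}; we need to control the type of the curvature as well. The symplectic normalisation below is a version of Fox's ambient construction for contact projective structures \cite{fox}.
\begin{proof}
We work on a small open convex cone $\mathcal U\subset\kk^m\setminus\{0\}$, with linear coordinates $z_0,\dots,z_{m-1}$ and position field $X$. Consider connections $d+\Ga$, where $\Ga$ is symmetric and $\kk$-bilinear, its coefficients are homogeneous of degree $-1$, $\Ga(X,\cdot)=0$, and $\Ga(u,\cdot)\in\fh$. We call these \emph{conical}. By Section \ref{sec-cone}, a Ricci-flat conical connection is the Thomas cone of a projective structure on $\mathcal U/\rr_+$.

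By the Ambrose--Singer theorem, holonomy equal to $\fh$ persists under small deformations. Likewise, if $\Ga^s=s\dot\Ga+O(s^2)$ is a smooth conical family and the values of the $\fh$-valued $2$-form $d\dot\Ga$ span $\fh$, then the holonomy algebra is $\fh$ for small $s\neq0$. Indeed, the parallel translates of $s^{-1}R^s$ converge to $d\dot\Ga$.

(1) In this part all tensors are $\kk$-analytic and all traces are taken over $\kk$. We first make a given conical connection $\na$ Ricci-flat. Its Ricci tensor is symmetric, dilation invariant and annihilated by $X$. Let $A$ be any tensor with these three properties, so that $\na_XA=-2A$. Adding a symmetric trace-free tensor $S^a_{bc}$ to $\na$ changes the Ricci tensor by $\na_aS^a_{bc}-S^a_{bd}S^d_{ac}$.

For $\fsl(m,\kk)$ take $S=A\otimes X$. The change is $(m-2)A$, so one correction suffices.

For $\fsp(m,\kk)$ lower indices by $v_b=v^a\omega_{ab}$, put $\theta_b=X_b$, and take
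\begin{align*}
S^a_{bc}=X^aA_{bc}+\theta_bA^a{}_c+\theta_cA^a{}_b .
\end{align*}
The change is
\begin{align*}
mA_{bc}+\theta_b\na_aA^a{}_c+\theta_c\na_aA^a{}_b-\theta_b\theta_cA^a{}_dA^d{}_a .
\end{align*}
If $A_{bc}=\theta_b\al_c+\theta_c\al_b$, then $\al(X)=0$ and the change is $(2m-2)A_{bc}+2\theta_b\theta_c\na_a\al^a$. If moreover $\al$ is a multiple of $\theta$, it is $(3m-6)A_{bc}$. So three successive corrections remove the Ricci tensor.

If $\pa_a\Ga^a_{bc}=0$, then the Ricci tensor of $d+s\Ga$ is $O(s^2)$, and these corrections give a Ricci-flat family $s\Ga+O(s^2)$. It remains to find such a $\Ga$ for which $d\Ga$ spans $\fh$. Put $\vartheta=z_0dz_1-z_1dz_0$ and $\Ga_0=\vartheta\otimes\vartheta\otimes\xi$, where
\begin{align*}
\xi&=z_0^{-5}\big(z_2^2\,\pa_2-\tfrac2{m-2}z_2X\big)&&\text{for }\fsl(m,\kk),\\
\xi&=z_0^{-6}(z_0z_2+z_1z_3)(z_0\pa_3-z_1\pa_2)&&\text{for }\fsp(m,\kk),
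\end{align*}
and $\omega=dz_0\wedge dz_2+dz_1\wedge dz_3+\cdots$. Then $\Ga_0$ is conical and divergence-free, and $d\Ga_0(\pa_2,\pa_1)\pa_1=z_0^2\,\pa_2\xi\neq0$.

Since $\fh$ is simple, we can choose finitely many generic translates $\Ga_i$ of $\Ga_0$ under the corresponding group such that the values of all the $d\Ga_i$ together span $\fh$, and their polar hyperplanes are distinct. Take $\mathcal U$ away from these hyperplanes, and $\Ga=\sum\Ga_i$. If $\ell\in\fh^*$ annihilates $d\Ga$, then each rational form $\ell\circ d\Ga_i$ has no pole. Its coefficients have degree $-2$, so it vanishes. Hence $\ell=0$.

(2) and (3). Let $\na^0$ be the flat connection in case (2), and a holomorphic connection from (1), close to the flat one, in case (3). Choose dilation invariant holomorphic vector fields $\xi_i$ with Jacobians $\pa\xi_i$ in $\fh$, such that the values of the $d(\pa\xi_i)$ span $\fh$. Suitable translates of one non-linear field will do, namely of $z_0^{-1}z_1^2\pa_2$ or, in the symplectic case including $m=2$, of the Hamiltonian field of $z_0^{-1}z_1^3$. Choose dilation invariant holomorphic functions $f_i$ whose differentials are linearly independent modulo the finite-dimensional span of the entries of all $d(\pa\xi_j)$.

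For $w\in\mathcal U$, pull back $\na^0$ by the time-$s$ flow of $\sum\overline{f_i(w)}\,\xi_i$. On a smaller cone and for small $s$, this gives holomorphic Ricci-flat conical connections $d+\Ga^s(\cdot,w)$, which depend antiholomorphically on $w$. Put $\Ga^s(z)=\Ga^s(z,z)$. This is again conical. The $\La^{2,0}$-part of its curvature at $z$ is the curvature of $d+\Ga^s(\cdot,w)$ for $w=z$, and so is Ricci-flat. The $\La^{1,1}$-part is
\begin{align*}
(\bar\pa_u\Ga^s)(v,\cdot)-(\bar\pa_v\Ga^s)(u,\cdot).
\end{align*}
Its real trace over $u$ vanishes too: the first term is antilinear in $u$, and the second is trace-free. So $d+\Ga^s$ is Ricci-flat.

To first order in $s$, the $\La^{1,1}$-part is $\sum d\bar f_i\wedge\mathcal L_{\xi_i}\na^0$. In case (2) this is $\sum d\bar f_i\wedge d(\pa\xi_i)$. Suppose it is annihilated by $\operatorname{Re}\ell$, with $\ell$ complex linear, and put $\psi_i=\ell(\pa\xi_i)$. Then
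\begin{align*}
\sum d\bar f_i\wedge d\psi_i=\sum d\bar\psi_i\wedge df_i .
\end{align*}
By analyticity we may treat $z$ and $\bar z$ as independent variables. The choice of the $f_i$ then gives $d\psi_i=0$ for all $i$, and so $\ell=0$. This proves (2).

In case (3) the first order term is still non-zero, since $\na^0$ is close to the flat connection. For small $s\neq0$ both parts of the curvature are therefore non-zero, and the holonomy algebra is still $\fh$.
\end{proof}

\begin{rema}
The case $m=2$ of (2) gives three-dimensional projective structures with holonomy algebra $\fsl(2,\cc)$. This algebra is in Armstrong's list of Ricci-flat holonomies, but not in the table of projective holonomies in the arXiv version of \cite{armstrong-cones}. We only rely on the former list.
\end{rema}

\subsection{The classification}
Building on \cite{merkulov-schwachhoefer}, Armstrong showed that an irreducible holonomy algebra of a Ricci-flat torsion-free connection in dimension at least four is one of the algebras in the first column below, in its standard representation. See \cite{armstrong-ricci} and \cite[Section 4.1]{armstrong-cones}.

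\begin{thm}\label{thm-irred}
Let $M$ be simply connected of dimension $n\geq3$, and let $\fh$ act irreducibly on $V$. Then the conformal holonomy algebra $\fh\ltimes\fa$ and the number of independent twistor spinors are given by one of the following rows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$\fh$&$\fa$&$\dim\Tw(\bc)$\\\hline
$\fsl(n+1,\rr)$&$\La^2$&$1$\\
$\fsp(2k,\rr)$, $k\geq2$&$\La^2_0$&$2$\\
$\fsl(k,\mathbb H)$&$\La^{1,1}_{\mathbb H}$&$2k+2$\\\hline
$\fsl(m,\cc)$, $m\geq2$&$\La^{1,1}$&$3$\\
$\fsl(m,\cc)$, $m\geq3$&$\La^{2,0}$&$1$\\
$\fsl(m,\cc)$, $m\geq3$&$\La^{2,0}\oplus\La^{1,1}$&$1$\\\hline
$\fsp(2k,\cc)$, $k\geq2$&$\La^{1,1}$&$2k+1$\\
$\fsp(2k,\cc)$, $k\geq2$&$\La^{2,0}_0$&$4$\\
$\fsp(2k,\cc)$, $k\geq2$&$\La^{2,0}_0\oplus\La^{1,1}$&$3$\\\hline
$\mathfrak{so}(p,q)$, $\mathfrak{so}(m,\cc)$&$\fh$&$1$\\
$\mathfrak{spin}(7)$, $\mathfrak{spin}(3,4)$, $\mathfrak{spin}(7,\cc)$&$\fh$&$1$\\
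$\mathfrak g_2$, compact or split&$\fh$&$2$\\
$\mathfrak g_2(\cc)$, $\mathfrak{su}(p,q)$&$\fh$&$4$\\
$\fsp(p,q)$&$\fh$&$(p+q+1)^2$
\end{tabular}
\end{center}
Conversely, if $\fh$ occurs as an irreducible projective holonomy algebra, then every row with this $\fh$ occurs.
\end{thm}
\begin{proof}
We first determine $\fa$, which is non-zero. In the last five rows $\fh$ preserves a metric, and Corollary \ref{cor-hol} applies.

Every parallel bivector $b$ annihilates $\fa$. Indeed, a trace of $R\cdot b=0$ gives $R_{ac}{}^d{}_eb^{ae}=0$ by Ricci-flatness, and the first Bianchi identity turns this into $R_{ae}{}^d{}_cb^{ae}=0$. Thus $\fa\subset\La^2_0$. This module is irreducible for $\fsl(n+1,\rr)$, $\fsp(2k,\rr)$ and $\fsl(2,\cc)$. For the other complex special linear and symplectic algebras it is the sum of the two non-isomorphic irreducible modules $\La^{2,0}_0$ and $\La^{1,1}$, which leaves three possibilities.

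For $\fsl(k,\mathbb H)$ fix one of the parallel complex structures, and let $u,v$ be of type $(0,1)$. By the first Bianchi identity, $R(u,v)$ annihilates the vectors of type $(1,0)$. It commutes with a second complex structure, which exchanges the types, so $R(u,v)=0$. Hence $\fa$ lies in the irreducible module $\La^{1,1}_{\mathbb H}$.

This gives the second column. The converse statement follows from Proposition \ref{prop-exist}, since in all other cases $\fh$ determines $\fa$.

For the third column we use Corollary \ref{cor-tw}, where we may complexify, and the classical lists of invariant forms. The form $\nu$ is always admissible and the constant $1$ never is. For $\fsl(n+1,\rr)$ and $\mathfrak{so}(p,q)$ there are no further invariants.

For $\fsp(2k,\rr)$ the invariants are the powers $\omega^j$, $0\leq j\leq k$. A non-zero primitive $2$-form annihilates $\omega^j$ exactly when $j\geq k-1$. For $\mathfrak{su}(p,q)$ the same argument selects the top two powers of the K\"ahler form. The remaining invariants are the complex volume form $\Omega$ and its conjugate, and both are annihilated by $\La^{1,1}$.

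For $\fsl(m,\cc)$ the invariants are $1,\Omega,\bar\Omega,\nu$. The module $\La^{1,1}$ annihilates $\Omega$ and $\bar\Omega$, while $\La^{2,0}$ annihilates no non-zero combination of them. For $\fsp(2k,\cc)$ the invariants are the $\omega^i\wedge\bar\omega^j$ with $0\leq i,j\leq k$, which have distinct bidegrees. The module $\La^{1,1}$ annihilates those with $i=k$ or $j=k$. The module $\La^{2,0}_0$ annihilates those with $i,j\geq k-1$.

For $\fsl(k,\mathbb H)$, and for $\fsp(p,q)$ with $k=p+q$, write $V^*\otimes\cc=E\otimes\cc^2$ with $\dim E=2k$. In both cases $\fa\otimes\cc=S^2E\otimes\La^2\cc^2$. The wedge pairing makes the space of forms annihilated by $\fa$ dual to the quotient of the exterior algebra by the ideal generated by $\fa$. The relations in this quotient are $(e\otimes s)\wedge(e'\otimes s')=(e\otimes s')\wedge(e'\otimes s)$, so it is
\begin{align*}
\bigoplus_{j=0}^{2k}\La^jE\otimes S^j\cc^2,
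\end{align*}
cf.\ \cite{salamon}. The $\fsl(E)$-invariants come from $j=0$ and $j=2k$, and have dimension $2k+2$. The $\fsp(E)$-invariants come from all even $j$, and have dimension $\sum_{i=0}^k(2i+1)=(k+1)^2$.

For the real forms of $\mathfrak g_2$ the further invariants are the $3$-form $\phi$ and $*\phi$. For $\al\in\mathfrak g_2$ one has $\al\wedge*\phi=0$ and $\al\wedge\phi=\pm{*\al}$. For the real forms of $\mathfrak{spin}(7)$ the only further invariant is the $4$-form $\Phi$, and $\al\wedge\Phi=\pm{*\al}$ for $\al\in\fh$.

Finally, for $\mathfrak{so}(m,\cc)$, $\mathfrak g_2(\cc)$ and $\mathfrak{spin}(7,\cc)$, the complexifications of $V$, $\fh$ and $\fa$ split into two conjugate summands. So $T\otimes\cc$ is a tensor product, and its dimension is the square of the number found for the real forms.
\end{proof}

In particular, without further hypotheses neither the twistor spinor nor the holonomy reduction of \cite{hs} can be supplemented by another one:

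\begin{cor}\label{cor-generic}
Let $n\geq3$ and $x\in M$. For some $r$ there is a non-empty Zariski-open set of $r$-jets of projective structures at $x$ such that every projective structure on $M$ with jet in this set has
\begin{align*}
\Hol(\bc)=\SL(n+1)\ltimes\La^2(\rr^{n+1})^*\qquad\text{and}\qquad\Tw(\bc)=\rr\chi_f .
\end{align*}
\end{cor}
\begin{proof}
Proposition \ref{prop-exist} provides a real-analytic structure with $\fh=\fsl(n+1,\rr)$. For an analytic connection, the holonomy algebra is spanned by the values at one point of finitely many covariant derivatives of the curvature \cite{kobayashi-nomizu}. In coordinates, these values are polynomials in a finite jet of the trace-free Christoffel symbols of $[D]$. The condition that they span $\fsl(n+1,\rr)$ is therefore Zariski-open and non-empty. It implies $H=\SL(n+1)$, and Corollaries \ref{cor-hol} and \ref{cor-tw} apply.
\end{proof}

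\begin{thebibliography}{99}

\bibitem{armstrong-ricci} S.~Armstrong, \emph{Ricci-flat holonomy: a classification}, J. Geom. Phys. \textbf{57} (2007); arXiv:math/0602619.

\bibitem{armstrong-cones} S.~Armstrong, \emph{Projective holonomy II: cones and complete classifications}, Ann. Global Anal. Geom. \textbf{33} (2008); arXiv:math/0602621.

\bibitem{cap-gover-ambient} A.~\v{C}ap and A.~R.~Gover, \emph{Standard tractors and the conformal ambient metric construction}, Ann. Global Anal. Geom. \textbf{24} (2003).

\bibitem{cap-gover-cr} A.~\v{C}ap and A.~R.~Gover, \emph{A holonomy characterisation of Fefferman spaces}, Ann. Global Anal. Geom. \textbf{38} (2010).

\bibitem{cap-slovak} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Amer. Math. Soc., 2009.

\bibitem{dunajski-tod} M.~Dunajski and P.~Tod, \emph{Four-dimensional metrics conformal to K\"ahler}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010).

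\bibitem{egorov} I.~P.~Egorov, \emph{Collineations of projectively connected spaces}, Dokl. Akad. Nauk SSSR \textbf{80} (1951).

\bibitem{fefferman} C.~Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. \textbf{103} (1976).

\bibitem{fox} D.~J.~F.~Fox, \emph{Contact projective structures}, Indiana Univ. Math. J. \textbf{54} (2005).

\bibitem{hammerl} M.~Hammerl, \emph{Ambient metrics with prescribed holonomy}, arXiv:2612.22578.

\bibitem{hs} M.~Hammerl and K.~Sagerschnig, \emph{A non-normal Fefferman-type construction of split-signature conformal structures admitting twistor spinors}, arXiv:1109.4231.

\bibitem{hsstz-fefferman} M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert and V.~\v{Z}\'adn\'ik, \emph{A projective-to-conformal Fefferman-type construction}, SIGMA \textbf{13} (2017), 081; arXiv:1510.03337.

\bibitem{hsstz-ambient} M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert and V.~\v{Z}\'adn\'ik, \emph{Fefferman--Graham ambient metrics of Patterson--Walker metrics}, Bull. Lond. Math. Soc. \textbf{50} (2018); arXiv:1608.06875.

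\bibitem{hsstz-walker} M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert and V.~\v{Z}\'adn\'ik, \emph{Conformal Patterson--Walker metrics}, Asian J. Math. \textbf{23} (2019); arXiv:1604.08471.

\bibitem{kobayashi-nomizu} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry I}, Interscience, 1963.

\bibitem{kruglikov-the} B.~Kruglikov and D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017).

\bibitem{lischewski} A.~Lischewski, \emph{Conformal superalgebras via tractor calculus}, arXiv:1408.2238.

\bibitem{merkulov-schwachhoefer} S.~Merkulov and L.~Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. \textbf{150} (1999), 77--149; addendum, 1177--1179.

\bibitem{patterson-walker} E.~M.~Patterson and A.~G.~Walker, \emph{Riemann extensions}, Quart. J. Math. Oxford \textbf{3} (1952).

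\bibitem{salamon} S.~Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{semmelmann} U.~Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. \textbf{245} (2003).

\bibitem{taghavi} A.~Taghavi-Chabert, \emph{Spinors on conformal Patterson--Walker spaces}, arXiv:2612.19009.

\end{thebibliography}

\end{document}
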